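\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal R}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large Classification of Eight-vertex Solutions of the\\[3pt]
Yang-Baxter Equation with Arbitrary Colors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{135mm}
{\bf Abstract:} We solve $U_{12}W_{13}V_{23}=V_{23}W_{13}U_{12}$ for three unrelated eight-vertex matrices with nonzero weights. No symmetry, invertibility or dependence on parameters is assumed. Up to four elementary transformations there are five families: Baxter's, two of free-fermion type, and two exceptional ones. We then treat the colored equation on an arbitrary set of at least four colors, without continuity or an initial condition. An invertible solution is free-fermionic, or is equivalent to a zero-field solution, or belongs to one further family with a single exceptional color. Those that are not free-fermionic are listed completely. For meromorphic solutions in any number of variables we obtain Wang's list and one additional family.
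\end{minipage}
\end{center}

\section*{\S 0. Introduction}

The Yang-Baxter equation [1, 2] is the main source of solvable vertex models. Its colored form, in which every line carries its own parameters, covers both Baxter's eight-vertex model [2] and the free-fermion models of Refs.~3--6. In Ref.~7 Wang classified the eight-vertex solutions that are meromorphic in a spectral and a color parameter. He concluded that, apart from two trivial families, they are of Baxter type or of free-fermion type. His method is to differentiate the equation at an initial value and then eliminate by computer.

Eight-vertex families were classified further in Refs.~8--11. For general $4\times4$ matrices, Corcoran and de Leeuw [12] list the regular solutions and de Leeuw and Posch [13] the non-regular analytic ones, again by differentiation. The constant solutions are due to Hietarinta [14].

Behind all these problems lies a polynomial system in the entries of three independent matrices. Krichever [15] treated it for $4\times4$ matrices in general position. Hietarinta and Viallet [16] solved it for five- and six-vertex matrices with nonzero weights, and described one zero-field eight-vertex solution. Bump and Naprienko [17] organized the six-vertex solutions into a groupoid and noted that there are eight-vertex examples. To our knowledge the system has not been solved for general eight-vertex matrices.

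The main purpose of this paper is to solve it when the weights are nonzero (Theorem 3.4). Since the result concerns one triple of matrices at a time, it applies to any set of colors. We find that the division into Baxter and free-fermion types fails for arbitrary colors, and we determine all the invertible exceptions (Theorem 4.3). The meromorphic classification follows, in any number of variables and with one family that is absent from Ref.~7 (Theorem 4.4). No step relies on computer algebra.

Several tools are borrowed. Partial transposition as a symmetry, and the arrangement of the diagonal weights in a $2\times2$ matrix, can be found in Ref.~16. The extra equations that we call the vanishing of the defects reduce in zero field to Shastry's decorated star-triangle relation [18]. The Baxter and Felderhof solutions and their invariants are classical [2, 4, 5], and we write the latter solution with the addition laws of Edwards curves [19, 20].

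Section one sets up the equations and their symmetries. Section two derives identities among the weights and reduces the problem to two main cases. These are solved in section three. Section four deals with colored solutions.

\section*{\S 1. The Yang-Baxter equation and its symmetries}

We work over $\mathbb C$ and put $\iota=\sqrt{-1}$. Throughout, $\{i,j\}=\{1,2\}$, and a formula containing $i$ is asserted for both values. An {\it eight-vertex matrix} is
\[
R=\begin{pmatrix}a_1&0&0&d_1\\0&b_1&c_1&0\\0&c_2&b_2&0\\d_2&0&0&a_2\end{pmatrix}
\tag{1.1}
\]
with all eight weights nonzero. A {\it triple} $(U,W,V)$ consists of eight-vertex matrices such that
\[
U_{12}W_{13}V_{23}=V_{23}W_{13}U_{12}. \tag{1.2}
\]
The three tensor factors are called lines. The colored equation on a set $X$ is
\[
R_{12}(x,y)R_{13}(x,z)R_{23}(y,z)=R_{23}(y,z)R_{13}(x,z)R_{12}(x,y). \tag{1.3}
\]
The equation of Ref.~7 is the braid form of (1.3) for $X=\mathbb C^2$, with $R$ depending on the first coordinates through their difference.

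We shall use four transformations.

\head{(A) Scaling.} Each matrix may be multiplied by a nonzero number.

\head{(B) Change of basis.} On each line we may conjugate by an invertible diagonal or antidiagonal matrix.

\medskip
With $\rho=c_2/c_1$ and $\tau=d_2/d_1$, the diagonal entries of (1.2) say
\[
\rho_W=\rho_U\rho_V,\qquad \tau_W=\rho_U\tau_V,\qquad \tau_U=\rho_W\tau_V=\rho_V\tau_W. \tag{1.4}
\]
So there are $M_1,M_2,M_3$ such that the matrix on lines $k<l$ has $\rho=M_k/M_l$ and $\tau=M_kM_l$. Conjugation by $\diag(1,M_k^{-1/2})$ gives $c_1=c_2$ and $d_1=d_2$ in all three matrices. From now on we consider such {\it gauge} triples, and write
\[
U=(a_1,a_2,b_1,b_2,c,d),\quad W=(A_1,A_2,B_1,B_2,C,D),\quad V=(\alpha_1,\alpha_2,\beta_1,\beta_2,\gamma,\delta).
\]
Equation (1.2) now says that $U_{12}W_{13}V_{23}$ equals its transpose. This gives twelve equations:
\begin{align}
cC\beta_i-dD\beta_j&=\gamma(a_iB_i-b_iA_i),\tag{1.5a}\\
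cD\alpha_i-dC\alpha_j&=\delta(a_iA_i-b_iB_i),\tag{1.5b}\\
c\delta B_i-d\gamma B_j&=D(a_i\beta_i-b_j\alpha_i),\tag{1.5c}\\
c\gamma A_i-d\delta A_j&=C(a_i\alpha_i-b_j\beta_i),\tag{1.5d}\\
C\gamma b_j-D\delta b_i&=c(B_j\alpha_i-A_i\beta_j),\tag{1.5e}\\
D\gamma a_i-C\delta a_j&=d(A_i\alpha_i-B_j\beta_j).\tag{1.5f}
\end{align}

Three cases of (B) preserve the gauge.
\begin{itemize}
\item A {\it sign change}, by $\sigma^z$ on one line, negates $c$ and $d$ in the two matrices on that line.
\item A {\it flip}, by $\sigma^x$ on one line, exchanges $c$ and $d$ in those matrices. It also exchanges $a_i$ with $b_j$ if the line is the first line of the matrix, and $a_i$ with $b_i$ if it is the second.
\item Conjugation by $\diag(1,\iota)$ on all lines negates $d,D,\delta$. We denote it by $d\to-d$.
\end{itemize}

\head{(C) Twist.} Choose $\epsilon_k\in\{0,1\}$ for each line and replace $R_{kl}$ by $(\sigma^z_k)^{\epsilon_l}R_{kl}(\sigma^z_l)^{\epsilon_k}$. Since $R_{kl}$ commutes with $\sigma^z_k\sigma^z_l$, both sides of (1.2) are multiplied by $(\sigma_1^z)^{\epsilon_2+\epsilon_3}(\sigma_2^z)^{\epsilon_3}$ on the left and by $(\sigma_2^z)^{\epsilon_1}(\sigma_3^z)^{\epsilon_1+\epsilon_2}$ on the right.

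To {\it twist a line} means to take $\epsilon=1$ on that line only and restore the gauge with $\diag(1,\iota)$. The two matrices on the line become
\[
(a_1,-a_2,-b_1,b_2,-\iota c,\iota d)\qquad\text{or}\qquad(a_1,-a_2,b_1,-b_2,\iota c,-\iota d), \tag{1.6}
\]
according as it is their first or second line. Taking all $\epsilon_k=1$ and then $d\to-d$ negates all $b_i,B_i,\beta_i$. We denote this by $b\to-b$.

\head{(D) Rotation.} Put $R^*=(a_1,a_2,b_2,b_1,d,c)$ and replace $(U,W,V)$ by $(V,U^*,W^*)$. Equations (1.5a)--(1.5f) of the new triple are (1.5c), (1.5d), (1.5e), (1.5f), (1.5a), (1.5b) of the old one. Rotation permutes $U,V,W^*$ cyclically.

\medskip
Triples related by (A)--(D) are called {\it equivalent}.

\head{Definition 1.1.} Put $F=a_1a_2+b_1b_2-c^2-d^2$. A matrix is {\it free-fermionic} if $F=0$. It {\it has sign} $\epsilon=\pm1$ if $a_2=\epsilon a_1$ and $b_2=\epsilon b_1$. A matrix of sign $+1$ is called {\it symmetric} (zero-field), and we then omit the indices.

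\medskip
Being free-fermionic and having a sign are preserved by all four transformations. Twisting a line reverses the signs of the two matrices on it. A free-fermionic matrix has rank four or two, because $a_1a_2-d^2=-(b_1b_2-c^2)$.

\section*{\S 2. Identities satisfied by the weights}

\head{Proposition 2.1.} Let $\Omega=CD(a_1b_1+a_2b_2)-cd(A_1B_1+A_2B_2)$. Every solution of (1.5), even one with some weights zero, satisfies
\[
\gamma(F_UA_iB_j-F_Wa_ib_j)=\delta\Omega,\qquad \delta(F_UA_jB_i-F_Wa_ib_j)=\gamma\Omega. \tag{2.1}
\]
For a triple it follows that
\[
\begin{aligned}
F_U\ne0&\ \Longrightarrow\ A_1B_2=A_2B_1,\quad \alpha_1\beta_2=\alpha_2\beta_1,\\
F_W\ne0&\ \Longrightarrow\ a_1b_2=a_2b_1,\quad \alpha_1\beta_1=\alpha_2\beta_2,\\
F_V\ne0&\ \Longrightarrow\ a_1b_1=a_2b_2,\quad A_1B_1=A_2B_2.
\end{aligned}\tag{2.2}
\]

\head{Proof:} Multiply (1.5c), (1.5d), (1.5e), (1.5f) by $-dA_i$, $cB_j$, $-Ca_i$, $-Db_j$ and add. The result is
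\[
\gamma\big[(c^2+d^2)A_iB_j-(C^2+D^2)a_ib_j\big]+\delta\Omega
=a_iA_i(cC\beta_j-dD\beta_i)-b_jB_j(cC\beta_i-dD\beta_j).
\]
By (1.5a) the right side is $\gamma[(a_1a_2+b_1b_2)A_iB_j-(A_1A_2+B_1B_2)a_ib_j]$. This proves the first identity, and the flip of line 3 gives the second.

Subtract the case $i=2$ from the case $i=1$ in each identity. We find that $F_U(A_1B_2-A_2B_1)$ equals both $F_W(a_1b_2-a_2b_1)$ and its negative, so both products vanish. The rest of (2.2) follows by rotation.\qed

In particular, if two matrices of a triple have $F\ne0$, the third has a sign.

\head{Proposition 2.2.} If all three matrices have a sign, the product of the signs is $1$, and the triple can be twisted into a symmetric one.

\head{Proof:} Twists preserve the product. Twist lines 2 and 3 to make $U$ and $W$ symmetric, and suppose that $V$ has sign $-1$. The sum of the two equations (1.5a) gives $a/b=A/B$. The differences of the two equations in (1.5d) and in (1.5f) give $a/b=\beta_1/\alpha_1=-A/B$, a contradiction.\qed

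We next put (1.5) in matrix form. Let
\[
g=\begin{pmatrix}a_1&b_1\\-b_2&a_2\end{pmatrix},\qquad
G=\begin{pmatrix}A_1&B_1\\-B_2&A_2\end{pmatrix},\qquad
h=\begin{pmatrix}\alpha_1&\beta_1\\-\beta_2&\alpha_2\end{pmatrix}.
\]
Write $\bar g$ for the adjugate and $g^\theta=\sigma^xg\sigma^x$. Then $F_U=\det g-c^2-d^2$. Define
\[
\begin{aligned}
E_1&=\gamma G\bar g-cCh-dDh^\theta,& E_2&=\delta G\bar g^\theta-cDh+dCh^\theta,\\
E_3&=Dhg^\theta-c\delta G-d\gamma G^\theta,& E_4&=Chg-c\gamma G+d\delta G^\theta,\\
E_5&=c\bar hG-C\gamma g-D\delta g^\theta,& E_6&=d\bar h^\theta G-D\gamma g+C\delta g^\theta.
\end{aligned}\tag{2.3}
\]
The system (1.5) says exactly that $E_1,E_3,E_5$ are diagonal and $E_2,E_4,E_6$ are antidiagonal. We call the remaining entries the {\it defects}. They are
\[
\begin{aligned}
r_i&=\gamma(A_ia_j+B_ib_j)-cC\alpha_i-dD\alpha_j,& s_i&=\delta(A_ib_j+B_ia_j)-cD\beta_i-dC\beta_j,\\
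P_i&=D(\alpha_ia_j+\beta_ib_i)-c\delta A_i-d\gamma A_j,& Q_i&=C(\alpha_ib_i+\beta_ia_j)-c\gamma B_i-d\delta B_j,\\
p_i&=c(\alpha_jA_i+\beta_iB_j)-C\gamma a_i-D\delta a_j,& q_i&=d(\alpha_iB_i+\beta_jA_j)-D\gamma b_i-C\delta b_j,
\end{aligned}\tag{2.4}
\]
where $E_1=\diag(r_1,r_2)$, $E_2=\left(\begin{smallmatrix}0&s_1\\-s_2&0\end{smallmatrix}\right)$, and likewise in the other two rows.

Rotation replaces $(p_i,q_i,P_i,Q_i,r_i,s_i)$ by $(r_j,s_i,p_i,q_j,P_j,Q_j)$. The flip of line 3 replaces it by $(p_j,q_j,Q_i,P_i,s_i,r_i)$, and the other flips are conjugate to this one under rotation. So the vanishing of all defects is preserved by rotations and flips, as it is by scaling and by $d\to-d$.

Expanding the right sides with $g\bar g=\det g$ verifies the identities
\[
\begin{aligned}
\gamma F_UG&=E_1g+cE_4+dE_3^\theta,& \delta F_UG&=E_2g^\theta+cE_3-dE_4^\theta,\\
\gamma F_W\bar g&=\bar GE_1+C\bar E_5+D\bar E_6,& \delta F_W\bar g^\theta&=\bar GE_2+D\bar E_5-C\bar E_6,\\
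cF_VG&=hE_5+\gamma E_4+\delta E_3,& DF_Vg^\theta&=\bar hE_3+\delta E_5+\gamma E_6^\theta.
\end{aligned}\tag{2.5}
\]
Thus a triple with vanishing defects has $F_U=F_W=F_V=0$. We need the following entries of (2.5):
\begin{gather}
\begin{aligned}
\gamma F_UA_i&=a_ir_i+dP_j,&\qquad \gamma F_UB_i&=b_ir_i+cQ_i,\\
\delta F_UA_i&=b_is_i+cP_i,& \delta F_UB_i&=a_is_i+dQ_j,
\end{aligned}\tag{2.6}\\[4pt]
\gamma F_Wa_i=A_ir_j+Cp_i,\qquad \gamma F_Wb_i=B_ir_j+Dq_i,\qquad \delta F_Wa_j=B_js_i+Dp_i,\tag{2.7}\\[4pt]
\begin{aligned}
cF_VA_i&=\alpha_ip_i+\delta P_i,&\qquad cF_VB_i&=\beta_ip_j+\gamma Q_i,\\
DF_Va_j&=\delta p_i+\alpha_jP_i,& DF_Vb_i&=\beta_jP_i+\gamma q_i.
\end{aligned}\tag{2.8}
\end{gather}

The first exceptional family arises when
\[
U=(a_1,a_2,a_1,a_2,1,1),\qquad W=(A_1,A_2,A_1,A_2,1,1). \tag{2.9}
\]
Here (1.5a) and (1.5b) say that $V$ is symmetric, and (1.5c), (1.5e) repeat (1.5d), (1.5f). Put $a_\pm=a_1\pm a_2$ and $A_\pm=A_1\pm A_2$. Sums and differences turn (1.5d), (1.5f) into
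\[
\big(\alpha-\beta\mp(\gamma-\delta)\big)(a_+\pm A_+)=0,\qquad
\big(\alpha+\beta\mp(\gamma+\delta)\big)(a_-\pm A_-)=0, \tag{2.10}
\]
for both choices of sign. We call these solutions {\it Ising triples}.

\head{Proposition 2.3.} If $F_U\ne0$ and the right sides of (1.5a) and (1.5b) vanish, the triple is equivalent to an Ising triple.

\head{Proof:} The hypothesis gives $b_i/a_i=B_i/A_i=\pm1$. By (2.2) this ratio does not depend on $i$. From (1.5a) we get $\beta_1=\pm\beta_2$, so $V$ has a sign by (2.2). Twisting line 2 preserves the hypothesis, so we may take $V$ symmetric. Then $cC=dD$ and $cD=dC$, whence $d/c=D/C=\pm1$. Scaling, $b\to-b$ and $d\to-d$ now give (2.9).\qed

Now take any triple. If no $F$ vanishes, it is equivalent to a symmetric triple by Propositions 2.1 and 2.2. Otherwise, after a rotation, one of the following three cases occurs.

\head{Case 1: $F_V=0$ and $V$ is invertible.} Since $\alpha_1\alpha_2\ne\delta^2$, (2.8) gives $p_i=P_i=0$ and then $q_i=Q_i=0$. If $F_U=0$, then (2.6) shows that all defects vanish. If $F_U\ne0$, then (2.6) gives $r_i\ne0$, $a_iB_i=b_iA_i$ and $a_iA_i=b_iB_i$. So $F_W\ne0$ by (2.7), and Proposition 2.3 applies.

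\head{Case 2: $F_V=0$, $V$ has rank two, and $F_UF_W\ne0$.} The matrix $V$ has a sign. After a twist, $b\to-b$ and $d\to-d$ we may assume $\alpha_i=\delta$ and $\beta_i=\gamma$. By (2.2),
\[
(a_1,b_1)=\lambda(a_2,b_2),\qquad (A_1,B_1)=\Lambda(A_2,B_2).
\]
The left sides of (1.5a) and (1.5b) do not depend on $i$. So either their right sides vanish and Proposition 2.3 applies, or $\lambda\Lambda=1$. If $\lambda=\Lambda=\pm1$, Proposition 2.2 applies.

There remains $\lambda\Lambda=1$ with $\lambda^2\ne1$. The two equations (1.5d) read
\[
\gamma(cA_1+Cb_2)=\lambda\delta(Ca_2+dA_1),\qquad \lambda\gamma(cA_1+Cb_2)=\delta(Ca_2+dA_1),
\]
so both brackets vanish. In the same way (1.5c) gives $cB_1+Db_2=Da_2+dB_1=0$. Thus $(a_2,b_2,A_1,B_1)=\nu(d,c,-C,-D)$ for some $\nu$. Equations (1.5a) and (1.5b) become
\[
(\lambda\nu^2-1)(cC-dD)=(\lambda\nu^2-1)(cD-dC)=0.
\]
But $F_U=(\lambda\nu^2-1)(c^2+d^2)\ne0$. Hence both sides of (1.5a) and (1.5b) vanish, and Proposition 2.3 applies again.

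\head{Case 3: $U$ and $W^*$ have rank two.} Then $F_U=F_W=0$, and we can write
\[
a_i=d\xi_i,\quad b_i=c\eta_i,\quad A_i=C\xi'_i,\quad B_i=D\eta'_i,\qquad
\xi_1\xi_2=\eta_1\eta_2=\xi'_1\xi'_2=\eta'_1\eta'_2=1. \tag{2.11}
\]
Eliminating $P_i$ from (2.6) gives $r_j=\xi_i\eta_is_i$. Eliminating $p_i$ from (2.7) gives $s_i=\xi'_i\eta'_ir_j$. If all $r_i$ and $s_i$ vanish, then all defects vanish by (2.6) and (2.7). Otherwise
\[
\xi_1\eta_1\xi'_1\eta'_1=1. \tag{2.12}
\]
Assume (2.12), and put $\omega_i=\xi_i\eta_i$, $\hat\alpha_i=\alpha_i+\delta\eta_i\eta'_i$ and $\hat\beta_i=\beta_i+\gamma\eta_i\xi'_i$. The system (1.5) becomes, in the same order,
\begin{gather*}
cC\hat\beta_i=dD\hat\beta_j,\qquad cD\hat\alpha_i=dC\hat\alpha_j,\qquad c\hat\alpha_i=d\omega_i\hat\beta_i,\\
c\hat\beta_i=d\omega_i\hat\alpha_i,\qquad D\hat\alpha_i=C\omega_j\hat\beta_j,\qquad D\hat\beta_j=C\omega_j\hat\alpha_i.
\end{gather*}
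Either all four unknowns vanish or none does. In the latter case the first, third and fifth equations give $\omega_1=\omega_2=\pm1$, and after $b\to-b$ we may take $\omega_i=1$. Then $d=\pm c$ and $D=\pm C$. Twists of lines 2 and 3 preserve $\omega_i$ and make both signs positive. The four unknowns are then equal. So the solutions are (2.11) and (2.12) together with
\[
\alpha_i=\zeta-\delta\eta_i\eta'_i,\qquad \beta_i=\zeta-\gamma\eta_i\xi'_i, \tag{2.13}
\]
where either $\zeta=0$, or $d=c$, $D=C$, $\xi_1\eta_1=1$ and $\zeta$ is arbitrary. We call these {\it rank-two triples}.

\medskip
We have proved the following reduction.

\head{THEOREM 2.4.} Every gauge triple has one of the following properties.
\begin{enumerate}
\item[(a)] At least two of $F_U,F_W,F_V$ are nonzero, and it is equivalent to a symmetric triple or to an Ising triple.
\item[(b)] All its defects vanish.
\item[(c)] It is equivalent to a rank-two triple.
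\end{enumerate}

\section*{\S 3. Gauge eight-vertex triples}

\subsection*{3.1 Baxter type}

For a symmetric matrix put $\Gamma=cd/(ab)$ and $\Delta=F/(2ab)$. We call it an {\it Ising matrix} if $b=\epsilon a$ and $d=\epsilon'c$ with $\epsilon,\epsilon'=\pm1$. In that case $\Delta=\epsilon-\epsilon'\Gamma$. All these data are the same for $R$ and $R^*$.

\head{Proposition 3.1.} If one matrix of a symmetric triple is not Ising, the other two have the same $(\Gamma,\Delta)$.

\head{Proof:} By rotation, let that matrix be $V$. If $\gamma^2\ne\delta^2$, then (2.1) gives $\Omega=0$ and $F_UAB=F_Wab$, which is the claim. If $\alpha^2\ne\beta^2$, exchange $(a,b)$ with $(c,d)$ in all three matrices. For symmetric matrices this permutes the equations (1.5) and sends $(ab:cd:F)$ to $(cd:ab:-F)$. So the first case applies.\qed

\head{Proposition 3.2.} Two Ising matrices with $F\ne0$ in a symmetric triple have the same $(\epsilon,\epsilon')$. Such a triple is therefore equivalent to an Ising triple.

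\head{Proof:} We may assume that they are $U$ and $W$, with $b=a$, $c=d=C=1$, $B=\epsilon A$ and $D=\epsilon'$. Equation (1.5a) reads $(1-\epsilon')\beta=\gamma aA(\epsilon-1)$, so $\epsilon=\epsilon'$. If both are $-1$, then (1.5a) and (1.5b) give $\beta=-\gamma aA$ and $\alpha=-\delta aA$. Equations (1.5d) and (1.5e) become $(\gamma-\delta)F_U=(\gamma+\delta)F_W=0$, which is impossible.\qed

Consider a symmetric triple in which at least two $F$'s are nonzero. If the third $F$ vanishes, Proposition 3.1 shows that the two matrices with $F\ne0$ are Ising. So either Proposition 3.2 applies, or all three $F$'s are nonzero and at least two matrices are not Ising.

In the latter case all three matrices have the same $(\Gamma,\Delta)$, with $\Gamma\Delta\ne0$. Scaled to $c=1$, they satisfy
\[
d=\Gamma ab,\qquad a^2+b^2-2\Delta ab=1+\Gamma^2a^2b^2. \tag{3.1}
\]
We use Baxter's solution [2]. Let $\cR(u)$ be the symmetric matrix with
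\[
a:b:c:d=\sn(u+\mu):\sn u:\sn\mu:k\sn\mu\,\sn u\,\sn(u+\mu), \tag{3.2}
\]
where $k$ is the modulus. Then $(\cR(u),\cR(u+v),\cR(v))$ solves (1.2), and $\cR(u)$ has $\Gamma=k\sn^2\mu$ and $\Delta=\cn\mu\dn\mu$. Define $k$ by $k+k^{-1}=(1+\Gamma^2-\Delta^2)/\Gamma$.

Suppose that $k^2\ne1$. Choose $\mu$ with $\sn^2\mu=\Gamma/k$. Then $\cn^2\mu\dn^2\mu=\Delta^2$, and $\mu\to2K-\mu$ adjusts the sign of $\cn\mu$. As a quadratic in $b$, the plane curve (3.1) has coprime coefficients, and its discriminant $4(1-k\Gamma a^2)(1-\Gamma a^2/k)$ is not a square. So the curve is irreducible. Since (3.2) is a nonconstant map from a compact torus, it covers the curve. There is no Ising matrix on the curve, because $\Delta\ne\pm1\pm\Gamma$.

Suppose that $k^2=1$. After $b\to-b$ and $d\to-d$ we have $\Delta=1-\Gamma$ and $k=1$, so $\sn=\tanh$. Choose $\mu$ with $\tanh^2\mu=\Gamma$, which is possible because $\Gamma\ne1$. The curve is the union of two irreducible conics $a-b=\pm(1-\Gamma ab)$, which are exchanged by a sign change. On the first conic $a=(1+b)/(1+\Gamma b)$. Its points with $\Gamma b^2=1$ are Ising. Every other point is some $\cR(u)$, with $\tanh u=b\tanh\mu$. No $\cR(u)$ is Ising: this would force $\epsilon=\epsilon'=1$, whereas $\cR(u)$ has $a\ne b$.

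\head{Proposition 3.3.} Suppose that two matrices of a symmetric triple are not Ising and have $\Delta\ne0$. Then every symmetric solution of (1.5) for the third matrix, even one with some weights zero, is a multiple of the given one.

\head{Proof:} The equations are linear in the third matrix, so a second solution would give a pencil. By Proposition 3.1, all but finitely many of its members satisfy (3.1). The plane curve would then contain a line, and it contains none.\qed

Rotate so that $U$ and $V$ are not Ising. After sign changes on lines 1 and 3 we have $U=\cR(u)$ and $V=\cR(v)$. Hence $W=\cR(u+v)$, and in particular $W$ is not Ising either. We call these {\it Baxter triples}.

\subsection*{3.2 Free-fermion type}

We now solve $E_1=\dots=E_6=0$. Split $g=g_0+g_1$ into its even and odd parts under $\theta$, and likewise $G$ and $h$. The even matrices form the commutative algebra spanned by $1$ and $\sigma^x$. For even $m$ and odd $n$ we have
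\[
nm=\bar mn,\qquad \bar n=-n,\qquad n^2=-\det n,\qquad \det(m+n)=\det m+\det n.
\]
The equations are invariant under
\[
(g,G,h)\longmapsto(t_2gt_1^{-1},\ t_3Gt_1^{-1},\ t_3ht_2^{-1}), \tag{3.3}
\]
where $t_1,t_2,t_3$ are even of determinant $1$.

Put $J_U=\bar g_0g_1/(cd)$ and $J'_U=g_0g_1/(cd)$, and similarly for $W$ and $V$. We claim that
\[
J_U=J_W,\qquad J'_U=J_V,\qquad J'_W=J'_V. \tag{3.4}
\]
Let $\ell(n)=n_{12}-n_{21}$. Then $cd\,\ell(J_U)=a_1b_1+a_2b_2$ and $cd\,\ell(J'_U)=a_1b_2+a_2b_1$. By (2.1) we have $\Omega=0$. This and its rotations say that $\ell$ vanishes on the three differences in (3.4). Under (3.3) these differences are multiplied by $t_1^2$, $t_2^2$, $t_3^2$, and such squares span the even matrices. An odd $n$ with $\ell(n)=\ell(\sigma^xn)=0$ is zero, which proves (3.4).

Consequently
\[
\kappa=\det J_U=\det J'_U=\det g_0\det g_1/(cd)^2
\]
is the same for the three matrices. Call a matrix {\it isotropic} if $\det g_0=\det g_1=0$. This forces $\kappa=0$ and $c^2+d^2=0$. A flip exchanges $\det g_0$ and $\det g_1$, while $R\mapsto R^*$ preserves both.

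\head{(3.2a) At most one matrix is isotropic.} After a rotation and flips of lines 1 and 3, we have $\det g_0\ne0$ and $\det h_0\ne0$. From here on scaling is the only equivalence needed.

Scale both determinants to $1$, and apply (3.3) temporarily to get $g_0=h_0=1$. By (3.4), $g=1+cdJ$ and $h=1+\gamma\delta J$, with $J$ odd and $\det J=\kappa$. The even parts of $E_4=E_3=0$ are
\[
C(1-\kappa cd\gamma\delta)=(c\gamma-d\delta)G_0,\qquad D(1+\kappa cd\gamma\delta)=(c\delta+d\gamma)G_0.
\]
The left sides are not both zero, so $G_0$ is a nonzero scalar. After scaling, $G=1+CDJ$. The conditions $F=0$ say that $\pi_U=(c,d)$, $\pi_W=(C,D)$ and $\pi_V=(\gamma,\delta)$ lie on the Edwards curve
\[
c^2+d^2=1+\kappa c^2d^2. \tag{3.5}
\]
The equations $E_3=E_4=0$ are equivalent to
\[
\begin{aligned}
C(1-\kappa cd\gamma\delta)&=c\gamma-d\delta,&\qquad D(1+\kappa cd\gamma\delta)&=c\delta+d\gamma,\\
C(c\delta-d\gamma)&=\gamma\delta-cd,& D(c\gamma+d\delta)&=\gamma\delta+cd.
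\end{aligned}\tag{3.6}
\]
(If $J=0$, the second row follows from the first and from (3.5).) Put $-(c,d)=(c,-d)$. Then $E_1=E_2=0$ is the system (3.6) with $(\pi_U,\pi_V,\pi_W)$ replaced by $(-\pi_U,\pi_W,\pi_V)$. Likewise $E_5=E_6=0$ is (3.6) for $(\pi_W,-\pi_V,\pi_U)$.

For $\kappa\ne0,1$ the smooth completion of (3.5) is an elliptic curve with zero $(1,0)$. Each formula in (3.6) computes a coordinate of $\pi_U+\pi_V$ when its coefficient on the left is nonzero [19, 20]. For $\kappa=0$ the same holds for the circle group.

Suppose that (3.6) holds and that both coefficients of $C$, or both coefficients of $D$, vanish. Then $c^2=d^2=\gamma^2=\delta^2$ and $\kappa c^4=1$, so (3.5) gives $\kappa=1$. For $\kappa\ne1$ the six equations are therefore equivalent to $\pi_U+\pi_V=\pi_W$.

For $\kappa=1$ the curve consists of four lines meeting at the {\it nodes} $(\pm1,\pm1)$. Let $T(c,d)=(-d,c)$. The six equations are invariant when $T$ is applied to $\pi_W$ and to one of $\pi_U,\pi_V$. So we may assume $c=\gamma=1$, and also $d=-\delta$ if $\pi_U$ and $\pi_V$ are both nodes. The equations then reduce to $C=1$ and $D(1+d\delta)=d+\delta$. Accordingly, for $\kappa=1$ we let $\pi_U+\pi_V=\pi_W$ mean that
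\[
\pi_U=T^m(1,w),\quad \pi_V=T^n(1,w'),\quad \pi_W=T^{m+n}(1,w''),\qquad w''(1+ww')=w+w' \tag{3.7}
\]
for some $m,n,w,w',w''$. Away from the nodes this is the group law of $\mathbb C^*\times\mathbb Z/4$, with coordinate $(1+w)/(1-w)$ on $\mathbb C^*$.

Undoing (3.3), we obtain the {\it Edwards triples}
\[
\begin{gathered}
g=t_2(1+cdJ)t_1^{-1},\qquad G=t_3(1+CDJ)t_1^{-1},\qquad h=t_3(1+\gamma\delta J)t_2^{-1},\\
\pi_U+\pi_V=\pi_W,
\end{gathered}\tag{3.8}
\]
where $J$ is any odd matrix and $\kappa=\det J$. None of their matrices is isotropic.

\head{(3.2b) At least two matrices are isotropic.} Rotate so that $U$ and $W$ are isotropic. After $d\to-d$, a flip of line 3 and scaling, we have $c=C=1$ and $d=D=\iota$. The equations read
\begin{gather*}
\gamma G\bar g=2h_1,\qquad \delta G\bar g^\theta=2\iota h_1,\qquad \bar hG=\bar h^\theta G=\gamma g+\iota\delta g^\theta,\\
hg^\theta=\gamma G^\theta-\iota\delta G,\qquad hg=\gamma G-\iota\delta G^\theta.
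\end{gather*}
Put $e_\pm=\gamma\pm\iota\delta$ and separate even and odd parts. This gives the equivalent system
\[
\begin{gathered}
h_0g_0=e_-G_0,\qquad h_0g_1=e_+G_1,\qquad \bar h_0G_0=e_+g_0,\qquad \bar h_0G_1=e_-g_1,\\
\gamma\delta\,G_1\bar g_0=\iota e_-h_1,\qquad \gamma\delta\,G_0g_1=\iota e_+h_1,\\
G_0\bar g_0=G_1g_1=h_1g=h_1G=0.
\end{gathered}\tag{3.9}
\]
If $e_+e_-\ne0$, it gives
\[
\begin{gathered}
\det g_0=\det g_1=0,\qquad \det h_0=e_+e_-,\\
G=h_0\Big(\frac{g_0}{e_-}+\frac{g_1}{e_+}\Big),\qquad h_1=\frac{\gamma\delta}{\iota e_+e_-}\,h_0g_0g_1.
\end{gathered}\tag{3.10a}
\]
Suppose that $e_+e_-=0$. A flip of line 1, followed by $d\to-d$ and scaling, keeps our normalization and negates $\delta$. So we may take $\gamma=1$ and $\delta=\iota$. Then (3.9) and $F_V=0$ give
\[
\begin{gathered}
\det g_0=\det h_0=\det G_1=0,\\
G_0=\tfrac12h_0g_0,\qquad g_1=\tfrac12\bar h_0G_1,\qquad h_1=\tfrac12G_1\bar g_0.
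\end{gathered}\tag{3.10b}
\]
Conversely, substitution with $nm=\bar mn$ shows that (3.10a) and (3.10b) solve (3.9). Each product that must vanish contains a factor $m\bar m$ or $n^2$ with $\det m=0$ or $\det n=0$. We call these {\it isotropic triples}.

\medskip
Together with Theorem 2.4, this completes the solution of (1.2).

\head{THEOREM 3.4.} Three eight-vertex matrices satisfy (1.2) if and only if, up to the transformations (A)--(D), they form one of the following:
\begin{enumerate}
\item a Baxter triple $(\cR(u),\cR(u+v),\cR(v))$, given by (3.2);
\item an Edwards triple (3.8);
\item an isotropic triple (3.10a) or (3.10b);
\item an Ising triple (2.9), (2.10);
\item a rank-two triple (2.11)--(2.13).
\end{enumerate}
The last family does not occur if $U$ and $V$ are invertible.

\medskip
The final assertion holds because, in any triple equivalent to a rank-two triple, two of $U,V,W^*$ are singular.

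\section*{\S 4. General solutions}

For solutions of (1.3), equivalence means (A)--(C), with a scalar for each pair of colors, and a basis and a twist for each color.

\subsection*{4.1 Arbitrary sets of colors}

Let $X$ have at least four elements. Suppose that $R(x,y)$ is an invertible eight-vertex matrix for all $x\ne y$, and that (1.3) holds for all distinct $x,y,z$. Nothing is assumed about $R(x,x)$. We need two elementary facts, valid for $|X|\ge3$.

\head{Proposition 4.1.} If $\pi$ takes values in an abelian group and $\pi(x,z)=\pi(x,y)+\pi(y,z)$ for distinct $x,y,z$, then $\pi(x,y)=\varphi(y)-\varphi(x)$ for some $\varphi$.

\head{Proof:} The identities for $(x,y,z)$ and $(y,x,z)$ give $\pi(y,x)=-\pi(x,y)$. Fix $o$ and take $\varphi(o)=0$ and $\varphi(x)=\pi(o,x)$.\qed

\head{Proposition 4.2.} Let some ordered pairs be marked, so that whenever two of $(x,y)$, $(x,z)$, $(y,z)$ are marked, so is the third. Call the connected components of the resulting graph {\it blocks}. In a block of at least three colors, all pairs are marked.

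\head{Proof:} Two marked pairs with exactly one common color belong to one ordered triple $(x,y,z)$, whose three pairs are then marked. The orders $(y,x,z)$, $(x,z,y)$, $(z,y,x)$ mark the three reversed pairs in turn. The claim follows by connectedness.\qed

By (1.4) and Proposition 4.1 we have $\rho(x,y)=M(x)/M(y)$. By (1.4) again, $\tau(x,y)/(M(x)M(y))$ is constant. So all the matrices can be put in gauge form at once.

\head{(4.1a) All matrices are free-fermionic.} By Theorem 2.4 all defects vanish, so $\kappa$ is constant. Suppose that no matrix is isotropic, which is automatic for $\kappa\ne0$.

If $\kappa=0$, exactly one of $\det g_0,\det g_1$ vanishes for each pair. By (3.2a), each triple has an even number of matrices with $\det g_0=0$. Proposition 4.1 for $\mathbb Z/2$ then provides flips after which $\det g_0\ne0$ for all pairs. For $\kappa\ne0$ this holds already.

By (3.8), $g_0(x,z)$ is proportional to $g_0(y,z)g_0(x,y)$. By Proposition 4.1 we may scale so that $g_0(x,y)=t(y)t(x)^{-1}$, with $t(x)$ even of determinant $1$. Then (3.4) and (3.2a) give a single odd matrix $J$ such that
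\[
g(x,y)=t(y)(1+cdJ)t(x)^{-1},\qquad (c,d)=\pi(x,y),\qquad \pi(x,y)+\pi(y,z)=\pi(x,z). \tag{4.1}
\]
Conversely, (4.1) is a solution. If no value of $\pi$ is a node, then $\pi(x,y)=\varphi(y)-\varphi(x)$.

\medskip
In the remaining cases some matrix has $F\ne0$. By Theorem 2.4, no triple has exactly one nonzero $F$, so Proposition 4.2 applies to the free-fermionic pairs. If all triples containing a given pair were free-fermionic, $X$ would be a single block and $F$ would vanish everywhere. Hence every matrix occurs in a triple equivalent to a Baxter or an Ising triple.

\head{(4.1b) Some $F$ is nonzero, and some matrix has no sign.} That matrix occurs in an Ising triple, say as $U$ in (2.9), with $a_+a_-\ne0$. It has $F\ne0$ because it is invertible.

Suppose that $A_+\ne\pm a_+$ or $A_-\ne\pm a_-$. Then (2.10) forces $\alpha^2=\beta^2=\gamma^2=\delta^2$, so both $V$ and $V^*$ are singular, which is excluded. Hence $A_+=\pm a_+$ and $A_-=\pm a_-$, and $W$ has no sign either.

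Let $o$ be the color of the line common to $U$ and $W$. It is determined by either matrix alone. Indeed, the matrix satisfies $a_1b_2=a_2b_1$ if $o$ is its first color and $a_1b_1=a_2b_2$ if $o$ is its second, and both together would give it a sign. Now apply the same argument to every ordered triple containing the pair, and repeat. We find that no $R(o,y)$ or $R(y,o)$ has a sign, and that every triple $(o,y,z)$ is equivalent to an Ising triple without rotation.

Transformations (A)--(C) change the ratio $b_i/a_i=\pm1$ in the same way for $U$ and $W$. So after $b\to-b$, twists and scaling, every $R(o,y)$ has the form (2.9). Sign changes make $a_+$ independent of $y$. For the triple $(o,y,z)$, (2.10) now gives $\alpha-\beta=\gamma-\delta$. If $A_-=-a_-$, it also gives $\alpha=-\delta$, and $V$ is singular. Hence $W=U$, $\alpha=\gamma$ and $\beta=\delta$.

Thus $R(o,y)=(e_1,e_2,e_1,e_2,1,1)$ is constant, and we may scale so that
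\[
R(y,z)=S(w):=(1,1,w,w,1,w),\qquad w=w(y,z),\quad w^2\ne1.
\]
For three matrices $S(w)$, the system (1.5) is the addition formula for $\tanh$. So $w=\tanh(\varphi(z)-\varphi(y))$ by Proposition 4.1.

Finally take the triple $(y,o,z)$. Equations (1.5a) and (1.5b) read
\[
ce_i+b_i=w(a_i+de_j),\qquad w(ce_i+b_i)=a_i+de_j.
\]
So $b_i=-ce_i$ and $a_i=-de_j$. Then (1.5d) gives $(c-d)(e_1e_2-1)=0$, and $e_1e_2\ne1$ by invertibility. We obtain, for $y,z\ne o$,
\[
\begin{gathered}
R(o,y)=(e_1,e_2,e_1,e_2,1,1),\qquad R(y,o)=(-e_2,-e_1,-e_1,-e_2,1,1),\\
R(y,z)=S\big(\tanh(\varphi(z)-\varphi(y))\big).
\end{gathered}\tag{4.2}
\]
Conversely, every triple of (4.2) containing $o$ satisfies (2.9) and (2.10) after a rotation. So (4.2) is a solution.

\head{(4.1c) Some $F$ is nonzero, and every matrix has a sign.} By Propositions 2.2 and 4.1 we may twist so that all matrices are symmetric. Mark the pairs whose matrix is not Ising.

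Two marked pairs of a triple force a common $(\Gamma,\Delta)$. If $\Delta\ne0$, the third pair is marked by \S3.1. If $\Delta=0$, it is marked because a free-fermionic Ising matrix is singular. So Proposition 4.2 applies.

Suppose that there is one block. Then $(\Gamma,\Delta)$ is constant and $\Delta\ne0$. Fix $o$. After the normalizations of \S3.1 we have $R(o,x)=\cR(\varphi(x))$, and we put $\varphi(o)=0$. Proposition 3.3, applied to $(o,x,y)$ and then to $(x,o,y)$, gives
\[
R(x,y)=\cR(\varphi(y)-\varphi(x)). \tag{4.3}
\]

Suppose that there are several blocks. The pairs joining different blocks form a connected graph on $X$. So by Proposition 3.2 all the Ising matrices have the same $(\epsilon,\epsilon')$, and we may write them as $(f,f,f,f,1,1)$.

Let $(x,y)$ be marked and let $z$ lie outside its block. Equation (2.10) for $(z,x,y)$ gives $f(z,x)=\pm f(z,y)$. For each block choose one outside color $z$, and use sign changes to make $f(z,\cdot)$ constant on the block. The changes in other blocks do not disturb this. By (2.10), every matrix inside a block then satisfies $a-b=c-d$. This common value is nonzero for a marked pair.

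Now apply (2.10) to $(z,x,y)$ and to the rotations of $(x,y,z)$ and $(x,z,y)$. For every outside color $z$ we get
\[
f(z,x)=f(z,y),\qquad f(x,z)=f(y,z),\qquad f(x,z)=-f(z,y).
\]
In a block of at least three colors, $a-b=c-d$ gives $\Delta=1-\Gamma$. If $\Delta\ne0$, we obtain (4.3) with $k=1$ as before. If $\Delta=0$, then $ab=cd$, and invertibility leaves only the matrices $S(w)$. So $R$ is a {\it block solution}, by which we mean the following.
\begin{itemize}
\item For $x,y$ in different blocks $I,I'$ we have $R(x,y)=(f,f,f,f,1,1)$ with $f=f_{II'}$. Here $f_{II'}=-f_{I'I}$ unless both blocks are single colors.
\item A block of two colors carries any two symmetric matrices with $a-b=c-d$.
\item A larger block carries either (4.3), with $k=1$ and its own $\mu$, or $S(\tanh(\varphi(y)-\varphi(x)))$.
\end{itemize}
Conversely, in a block solution every triple meeting two or three blocks satisfies (2.9) and (2.10) after a rotation. We have proved the following.

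\head{THEOREM 4.3.} Let $X$ be any set with at least four elements. Let $R(x,y)$, $x\ne y$, be invertible eight-vertex matrices satisfying (1.3) for distinct colors.
\begin{enumerate}
\item If some matrix is not free-fermionic, then $R$ is equivalent to Baxter's solution (4.3), to a block solution, or to (4.2).
\item If all matrices are free-fermionic, then $\kappa$ is constant. Unless $\kappa=0$ and some matrix is isotropic, $R$ is equivalent to (4.1), where $\pi(x,y)=\varphi(y)-\varphi(x)$ if $\kappa\ne1$.
\end{enumerate}
All these families are solutions, for arbitrary functions $\varphi$ and $t$.

\head{Remark 1.} If $e_1\ne\pm e_2$ and $e_1e_2\ne1$, then (4.2) is neither free-fermionic nor equivalent to a symmetric solution. It is the only family with this property.

\head{Remark 2.} In two degenerate free-fermion situations our description is by a rule on triples, and not by a formula for the whole family. For $\kappa=1$ with nodes present, the rule is (3.7). For $\kappa=0$ with isotropic matrices present, Proposition 4.2 applies to the non-isotropic pairs. Each block of at least three colors then carries (4.1), and the triples meeting several blocks are given by (3.10a) and (3.10b). We have not enumerated the arrangements that these rules allow.

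\subsection*{4.2 Meromorphic solutions}

For meromorphic solutions invertibility is not needed, and the list is explicit in every case.

\head{THEOREM 4.4.} Let $X$ be a connected complex manifold. Let $R$ be a meromorphic solution of (1.3) of the form (1.1), with no weight identically zero. Then there is a nonempty open set $Y\subset X$ such that, on $Y\times Y$, $R$ is equivalent to (4.3), to (4.1) with $\pi(x,y)=\varphi(y)-\varphi(x)$, or to one of
\begin{gather}
(f,f,f,f,1,1),\qquad f(x,y)\text{ an arbitrary meromorphic function},\tag{4.4}\\
(e,e,e,-e,1,\iota),\qquad e=\exp(\varphi(y)-\varphi(x)),\tag{4.5}\\
\begin{aligned}
a_{1,2}&=\cosh(\varphi(x)-\varphi(y))\pm\sinh(\varphi(x)+\varphi(y)),\\
b_{1,2}&=\cosh(\varphi(x)+\varphi(y))\pm\sinh(\varphi(x)-\varphi(y)),\qquad c=d=1.
\end{aligned}\tag{4.6}
\end{gather}
Here $\varphi$ and $t$ are holomorphic. All five families are solutions.

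\head{Proof:} Fixing one variable at a generic point in (1.4) gives $\rho=M(x)/M(y)$ and $\tau=M(x)M(y)$ with $M$ meromorphic. After shrinking $X$ to a ball we may take a square root of $M$ and pass to gauge form.

{\it Suppose that $F\not\equiv0$.} By (2.2), $R$ has a constant sign, which is $+1$ by Proposition 2.2. If $R$ is identically Ising, we get (4.4). Otherwise $(\Gamma,\Delta)$ is constant by Proposition 3.1. Fix a generic $o$. By \S3.1, on some open set $Y$ we have $R(o,x)=\cR(\varphi(x))$ with $\varphi$ holomorphic. This may require a sign change on the first line of $(o,x,y)$, which does not affect $R(x,y)$. Proposition 3.3 gives (4.3).

{\it Suppose that $F\equiv0$ and some defect is not identically zero.} By Case 1 of \S2, both $R$ and $R^*$ have rank two. So $c^2=a_1a_2=d^2$, and we may take $c=d=1$. Equation (2.12) gives $a_1b_1\equiv\pm1$. After $b\to-b$ we have $R=(\xi,\xi^{-1},\xi^{-1},\xi,1,1)$. The sum of the two equations (1.5d) is $(a_1-a_2)(\alpha_1-\alpha_2)=0$. So $\xi\equiv\pm1$, which is a case of (4.4).

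{\it Suppose that the defects vanish and $R$ is not identically isotropic.} A generic triple has an even number of matrices with $\det g_0=0$, so $\det g_0\not\equiv0$. Fix a generic $o$. On some open set $Y$, scale $R(o,x)$ holomorphically so that $t(x)=g_0(o,x)$ has determinant $1$, and let $\varphi(x)$ be its pair $(c,d)$. By (3.2a), after scaling, (4.1) holds on $Y$, and $\varphi(x)+\pi(x,y)=\varphi(y)$.

For $\kappa=1$, being a node is the scale-invariant condition $c^2=d^2=\det g_0$. Unless it holds identically, we can choose $o$ and $Y$ so that $\varphi$ avoids the nodes. Then $\pi(x,y)=\varphi(y)-\varphi(x)$, as is always the case for $\kappa\ne1$. If it holds identically, $\pi$ is a constant node with $\pi+\pi=\pi$. By (3.6), $\pi=(1,\pm1)$, and after $d\to-d$ we have $\pi=(1,1)$. Conjugating $J$ by an even matrix gives $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Writing $t=\exp(-\varphi\sigma^x)$, with a new function $\varphi$, we get (4.6).

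{\it Suppose that the defects vanish and $R$ is identically isotropic.} We may take $c=1$ and $d=\iota$. Then (3.9) and (3.10b) hold as they stand, with $e_+=0$. If $g_0\equiv0$ they give $g\equiv0$, which is excluded. So after $b\to-b$ we have $g_0=e\,(1+\sigma^x)$ with $e\not\equiv0$. The relations $h_0g_1=h_1g_0=0$ give $(1+\sigma^x)g_1=(1-\sigma^x)g_1=0$. Hence $g_1\equiv0$. Finally $G_0=\frac12h_0g_0$ says that $e(x,z)=e(x,y)e(y,z)$, which gives (4.5).

The converse follows from Theorem 3.4.\qed

We close by comparing with Ref.~7. Formula (4.3) gives its Baxter type, and (4.4), (4.5) are its two trivial solutions. Formula (4.1) unites its four free-fermion families, which correspond to $\kappa\ne0,1$, to $\kappa=1$, to nonzero nilpotent $J$, and to $J=0$.

The solution (4.6) is not on that list. It violates the initial condition because $d(x,x)\ne0$, and it is not one of the trivial solutions because in general it has no sign. It arises from the family with $\kappa=1$ when the spectral parameter tends to infinity. For constant $\varphi$ it is one of the constant solutions of Ref.~14.

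\section*{References}

\begin{enumerate}\itemsep0pt
\item[{[1]}] Yang, C. N., Phys. Rev. Lett. {\bf 19} (1967), 1312.
\item[{[2]}] Baxter, R. J., Ann. Phys. {\bf 70} (1972), 193; Exactly Solved Models in Statistical Mechanics, Academic Press, 1982, Ch.~10.
\item[{[3]}] Fan, C. and Wu, F. Y., Phys. Rev. B {\bf 2} (1970), 723.
\item[{[4]}] Felderhof, B. U., Physica {\bf 66} (1973), 279.
\item[{[5]}] Bazhanov, V. V. and Stroganov, Yu. G., Theor. Math. Phys. {\bf 62} (1985), 253.
\item[{[6]}] Murakami, J., Int. J. Mod. Phys. A {\bf 7}, Suppl. 1B (1992), 765.
\item[{[7]}] Wang, S.-K., Classification of eight-vertex solutions of the colored Yang-Baxter equation, arXiv:q-alg/9712020.
\item[{[8]}] Khachatryan, Sh. and Sedrakyan, A., On the solutions of the Yang-Baxter equations with general inhomogeneous eight-vertex $R$-matrix, arXiv:1208.4339.
\item[{[9]}] Khachatryan, Sh., On the solutions to the multi-parametric Yang-Baxter equations, arXiv:1311.4994.
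\item[{[10]}] Vieira, R. S., Solving and classifying the solutions of the Yang-Baxter equation through a differential approach. Two-state systems, arXiv:1712.02341.
\item[{[11]}] de Leeuw, M., Paletta, C., Pribytok, A., Retore, A. L. and Ryan, P., Yang-Baxter and the boost: splitting the difference, SciPost Phys. {\bf 11} (2021), 069.
\item[{[12]}] Corcoran, L. and de Leeuw, M., All regular $4\times4$ solutions of the Yang-Baxter equation, arXiv:2306.10423.
\item[{[13]}] de Leeuw, M. and Posch, V., All $4\times4$ solutions of the quantum Yang-Baxter equation, arXiv:2411.18685.
\item[{[14]}] Hietarinta, J., Phys. Lett. A {\bf 165} (1992), 245.
\item[{[15]}] Krichever, I. M., Baxter's equations and algebraic geometry, Funct. Anal. Appl. {\bf 15} (1981), 92.
\item[{[16]}] Hietarinta, J. and Viallet, C., On the parametrization of solutions of the Yang-Baxter equations, Open Commun. Nonlinear Math. Phys. {\bf 2} (2022), 154; arXiv:q-alg/9504028.
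\item[{[17]}] Bump, D. and Naprienko, S., The six-vertex Yang-Baxter groupoid, arXiv:2503.05960.
\item[{[18]}] Shastry, B. S., J. Stat. Phys. {\bf 50} (1988), 57.
\item[{[19]}] Edwards, H. M., A normal form for elliptic curves, Bull. Amer. Math. Soc. {\bf 44} (2007), 393.
\item[{[20]}] Bernstein, D. J. and Lange, T., A complete set of addition laws for incomplete Edwards curves, J. Number Theory {\bf 131} (2011), 858.
\end{enumerate}

\end{document}
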